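\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\cD}{{\mathcal{D}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\cN}{{\mathcal{N}}}
\newcommand{\cR}{{\mathcal{R}}}
\newcommand{\cT}{{\mathcal{T}}}
\newcommand{\cV}{{\mathcal{V}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\fB}{{\mathfrak{B}}}
\newcommand{\fC}{{\mathfrak{C}}}
\newcommand{\sA}{{\mathsf{A}}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\newtheorem{tht}{Theorem}
\newtheorem{thd}{Definition}
\newtheorem{thl}[tht]{Lemma}
\newtheorem{thp}[tht]{Proposition}
\newtheorem{thc}[tht]{Corollary}

\title{Hilbert's Seventeenth Problem for Real Quantum Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
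\begin{document}
\maketitle

\begin{abstract}
Consider the $*$-algebra with hermitian generators $x_1,\dots,x_n$ and relations $x_jx_k=e^{\ii\omega_{jk}}x_kx_j$. We determine all $\omega$ for which every element that is nonnegative in the well-behaved representations is a sum of hermitian squares in the skew field of fractions. They include the real quantum plane for every $q\neq\pm1$, and the standard real quantum space of any dimension if $q$ is not a root of unity. For the plane, and for almost all parameters in any dimension, the sums of hermitian squares are characterized by the edges of the Newton polytope.
\end{abstract}

\textbf{Key words:} real quantum plane, Hilbert's 17th problem, sums of hermitian squares, resolvents, valuations

\section{Introduction}

Two hermitian elements with $ab=qba$, $|q|=1$, generate the coordinate algebra of the real quantum plane. To do real algebraic geometry on this plane one has to say what its points are, and then how positivity at all points is reflected in the algebra. The natural points are the well-behaved representations classified by Schm\"udgen \cite{S1}. Ostrovskyi and Schm\"udgen \cite{OS} characterized two classes $\cC_0$ and $\cC_1$ of them by resolvent identities. Here we treat the second question, for the plane and for real quantum spaces of all dimensions.

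The model is Artin's solution \cite{Ar} of Hilbert's 17th problem. Its extension to $*$-algebras with a distinguished family of representations was proposed in \cite[Section 4.1]{S3}. Results of this type are known for algebras of matrices and algebras with involution that are finite over their centre \cite{PS,KU,SS,AU}, and for free algebras and free skew fields \cite{He,Vo}. For algebras whose representations are necessarily unbounded, the known Positivstellens\"atze are strict ones, which assume strict positivity together with a condition on the leading terms. They concern Weyl algebras, enveloping algebras and the complex quantum plane, where $q$ is real \cite{S2,S4,CSS}. A real Nullstellensatz for nilpotent Lie algebras was obtained recently in \cite{ScS}. We know of no earlier Positivstellensatz for the real quantum plane.

Let $\omega$ be a real alternating bilinear form on $\Z^n$ and put $\omega_{jk}=\omega(e_j,e_k)$. The real quantum space is the complex $*$-algebra $\cA_\omega$ defined by
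\begin{equation}\label{rel}
x_j^*=x_j,\qquad x_jx_k=e^{\ii\omega_{jk}}x_kx_j\qquad(1\le j,k\le n).
\end{equation}
Its well-behaved representations are given by $x_j=\pm e^{H_j}$, where the $H_j$ satisfy $[H_j,H_k]=\ii\omega_{jk}$ in Weyl form (Definition \ref{defwb}). We say that \emph{Artin's theorem holds} for $\omega$ if for every hermitian $f\in\cA_\omega$ that is nonnegative in these representations there are $s\neq0$ and $g_1,\dots,g_m$ in $\cA_\omega$ with
\begin{equation}\label{artin}
s^*fs=g_1^*g_1+\dots+g_m^*g_m .
\end{equation}
Equivalently, $f$ is a sum of hermitian squares in the skew field of fractions $D_\omega$. Our main result, Theorem \ref{main}, states that \emph{Artin's theorem holds if and only if}
\begin{equation}\tag{H}
\omega(u,w)\notin\pi\Z\setminus\{0\}\quad\text{whenever $u,w$ belong to a common basis of the lattice.}
\end{equation}
No strict positivity and no ellipticity are assumed. For $\omega=0$ this is the classical theorem. For the standard relations $x_jx_k=qx_kx_j$, $j<k$, with $q=e^{\ii\theta}\neq\pm1$ and $\omega_{jk}=\theta$, Artin's theorem holds for all $q$ if $n=2$. If $n\geq3$, it holds exactly when $q$ is not a root of unity. For the plane, and for almost all $\omega$ in every dimension, we show moreover that \eqref{artin} is solvable if and only if the restrictions of $f$ to the vertices and edges of its Newton polytope are nonnegative (Theorem \ref{edges}).

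The proof starts from an observation about the resolvent identity
\begin{equation}\label{weak}
qR_{\lambda q}(A)B\subseteq BR_\lambda(A).
\end{equation}
By \cite{OS}, it holds in the class $\cC_0$ for $\lambda$ outside a critical sector, and it has a defect inside. In the skew field it holds for all $\lambda$. We deduce that the bounded elements of the skew field have no representation in which $a$ and $b$ are both finite and nonzero. The main work is to show that every irreducible representation of the bounded elements then factors through the residue map of a valuation. This allows an induction on the dimension.

The use of representations of bounded fractions for Positivstellens\"atze goes back to \cite{S2,S4}. We use all bounded fractions at once, that is, a noncommutative version of the real holomorphy ring \cite{Be}. Our local-global principle (Theorem \ref{locglob}) is modelled on that of Br\"ocker and Prestel \cite{Pr}; see \cite{LSU} for central simple algebras. Orderings and valuations of quantum algebras were studied in \cite{C2,Kl}.

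Section \ref{general} introduces the representations and a class of skew fields that is closed under passing to residues. Section \ref{prelim} deals with bounded elements and with the identity \eqref{weak}. The irreducible representations of the bounded elements are determined in Section \ref{irreps}. The main theorems are proved in Section \ref{character}, and Section \ref{newton} makes them explicit.

We end with some notation. For a $*$-algebra $\cA$, the set of finite sums of elements $g^*g$ is written $\Sigma(\cA)$. A product of two subsets of an algebra stands for the linear span of the products. We put $\hat\R=\R\cup\{\infty\}$. Homomorphisms are unital, and homomorphisms of real algebras are $\R$-linear.

\section{General considerations on real quantum spaces}\label{general}

Let $\Gamma$ be a free abelian group of finite rank with a real alternating form $\omega$. The quantum torus $\cT(\Gamma,\omega)$ is the complex $*$-algebra with basis $X^u$, $u\in\Gamma$, and
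\[
X^uX^w=e^{\ii\omega(u,w)/2}X^{u+w},\qquad (X^u)^*=X^u .
\]
Note that $X^wX^uX^w=X^{u+2w}$. For $\Gamma=\Z^n$ we write $\cT_\omega$ and put $x_j=X^{e_j}$. Then $\cA_\omega$ is spanned by the $X^u$ with $u\geq0$. Both algebras are Noetherian domains with skew field of fractions $D_\omega$.

\begin{thd}\label{defwb}
A {\rm Weyl system} is a strongly continuous family of unitaries $W(u)=e^{\ii H(u)}$, $u\in\R^n$, with $W(u)W(w)=e^{-\ii\omega(u,w)/2}W(u+w)$. For $\varepsilon\in\{\pm1\}^n$ the formula $\Pi(X^u)=\varepsilon^ue^{H(u)}$ defines a $*$-representation of $\cT_\omega$ on the space $\bigcap_u\cD(e^{H(u)})$ of entire vectors. These representations are called {\rm well-behaved}.
\end{thd}

For $n=2$ and $0<|\omega_{12}|<\pi$ they are, by the Stone--von Neumann theorem, the multiples of the four irreducible pairs of the class $\cC_0$ in \cite{S1,OS}.

A \emph{covariance} is a real symmetric bilinear form $C$ on $\Gamma\otimes\R$ such that the hermitian form $C+\frac\ii2\omega$ is positive semidefinite. To a hermitian element $f=\sum f_uX^u$ we attach the commutative Laurent polynomials
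\[
f_C(t)=\sum_uf_u\,e^{C(u,u)/2}\,t^u,\qquad t\in{\rm Hom}(\Gamma,\R^\times).
\]

\begin{thl}\label{gauss}
If $f=f^*\in\cT_\omega$ is nonnegative in all well-behaved representations, then $f_C(t)\geq0$ for all covariances $C$ and all $t$.
\end{thl}
\begin{proof}
Write $t^u=\varepsilon^ue^{m(u)}$ with $m$ linear. The kernel $\exp(C+\frac\ii2\omega)$ is positive semidefinite by Schur's product theorem. So the GNS construction gives a Weyl system and a unit vector $\varphi$ with $\langle W(u)\varphi,\varphi\rangle=e^{\ii m(u)-C(u,u)/2}$. Each $H(u)$ is normally distributed in the state $\varphi$. Hence $\varphi$ is entire and $\langle\Pi(f)\varphi,\varphi\rangle=f_C(t)$.
\end{proof}

We call $\omega$ \emph{nonresonant} if none of its values on $\Gamma\times\Gamma$ lies in $\pi\Q\setminus\{0\}$. This implies (H).

\begin{thl}\label{arith}
Assume {\rm(H)}, and let $0\neq w\in\Gamma$ satisfy $\omega(\Gamma,w)\subseteq\pi\Q$. If $\omega(\Gamma,w)=0$, then $\omega$ is nonresonant. Otherwise $\rank\Gamma=2$.
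\end{thl}
\begin{proof}
We may take $w$ primitive. Suppose that $\omega(\Gamma,w)=0$ and $\omega(u,u')\in\pi\Q\setminus\{0\}$. Extend $w$ to a basis $u_1,u_2,w$ of the direct summand of rank three that contains $u,u',w$. Then $\omega(u_1,u_2)\in\pi\Q\setminus\{0\}$, and the pair $Nu_1+w,\,u_2$ violates (H) for a suitable integer $N$.

If $\omega(\Gamma,w)\neq0$, the kernel of $\omega(\cdot,w)$ is a direct summand of corank one. If $\rank\Gamma\geq3$, there is thus a basis $u_1,u_2,w,\dots$ with $\omega(u_1,w)\neq0=\omega(u_2,w)$. Now a pair $Nu_1+u_2,\,w$ violates (H).
\end{proof}

The induction requires coefficients in larger fields.

\begin{thd}
A {\rm triple} $(K,\Gamma,\omega)$ consists of $\Gamma,\omega$ as above and a formally real field $K\supseteq\R$ of finite transcendence degree. Its {\rm dimension} is ${\rm trdeg}_\R K+\rank\Gamma$. It is {\rm admissible} if $\omega$ is nonresonant, or if $K=\R$ and {\rm(H)} holds. It is {\rm reduced} if $\omega(\Gamma,w)\neq0$ for all nonzero $w\in\Gamma$.
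\end{thd}

To a triple belong the Noetherian $*$-domain $\cR=K\otimes_\R\cT(\Gamma,\omega)$, its skew field of fractions $D$, and the group of monomials
\[
G=\{\lambda cX^u:\ \lambda\in\C^\times,\ c\in K^\times,\ u\in\Gamma\},\qquad\deg(\lambda cX^u):=u .
\]
Every monomial is a complex multiple of a hermitian one, and monomials commute up to factors of modulus one. The skew field $D$ is \emph{formally real}, that is, $\sum d_j^*d_j=0$ only if all $d_j$ vanish. To see this, clear denominators and compare leading terms for a total order on $\Gamma$.

Let $\Gamma_0$ be the radical of $\omega$ and write $\Gamma=\Gamma_0\oplus\Gamma'$. Let $K(\Gamma_0)$ be the field of fractions of the group algebra $K[\Gamma_0]$. The \emph{reduction} $(K(\Gamma_0),\Gamma',\omega)$ is a reduced triple with the same skew field and the same dimension. By Lemma \ref{arith} it is admissible if the given triple is. The same lemma shows that a reduced admissible triple satisfies
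\begin{equation}\label{sep}
\omega(\Gamma,w)\not\subseteq\pi\Q\quad\text{for all } w\in\Gamma\setminus\{0\},
\end{equation}
except possibly when $K=\R$ and $\rank\Gamma=2$.

\begin{thd}
A {\rm monomial valuation} is a nonzero homomorphism $v:G\to\R$ that vanishes on $\C^\times$ and restricts to a (possibly trivial) valuation of $K$ with formally real residue field $\bar K$.
\end{thd}

We extend $v$ to $\cR$ by
\[
v\Bigl(\sum_u(c_u+\ii c_u')X^u\Bigr)=\min_u\,\min\{v(c_uX^u),v(c_u'X^u)\}.
\]
The associated graded ring is a twisted group algebra of a torsion-free abelian group over the field $\bar K(\ii)$, hence a domain. So $v$ is a $*$-invariant valuation of $\cR$, and it extends to $D$. The residue class of $d$, where $v(d)\geq0$, is written $\bar d$.

Put $\Gamma_v=\{u:v(X^u)\in v(K^\times)\}$. Choose a homomorphism $c:\Gamma_v\to K^\times$ such that the monomials $Y^u:=c(u)X^u$ have value zero. The residues of the $Y^u$ identify the residue ring $\bar\cR$ and the residue skew field $\bar D$ with the algebra and the skew field of the \emph{residue triple} $(\bar K,\Gamma_v,\omega)$.

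This triple has smaller dimension. Indeed, either $v$ is nontrivial on $K$ and the transcendence degree drops, or $\Gamma_v$ is the kernel of a nonzero homomorphism $\Gamma\to\R$. Residue triples of admissible triples are admissible, because $\Gamma_v$ is a direct summand when $K=\R$. Since $\bar D$ is formally real,
\begin{equation}\label{vsum}
v\Bigl(\sum d_j^*d_j\Bigr)=2\min_jv(d_j).
\end{equation}
In particular, the residue of an element of $\Sigma(D)$ of nonnegative value lies in $\Sigma(\bar D)$.

\section{Operator-theoretic preliminaries}\label{prelim}

In this section $D$ is any formally real skew field with involution that is a complex $*$-algebra. We write $d\preceq d'$ if $d'-d\in\Sigma(D)$, and we put
\[
\|d\|=\inf\{c>0:d^*d\preceq c^2\},\qquad\fB=\fB(D)=\{d:\|d\|<\infty\}.
\]
It is known \cite{Vi,C1} that $\fB$ is a $*$-algebra and that $\|\cdot\|$ is a $C^*$-seminorm on it. Let $\fA=\fA(D)$ be the Hausdorff completion, a unital $C^*$-algebra. Elements of $\fB$ and their images in $\fA$ are denoted alike. We abbreviate
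\[
\eta(d)=(1+d^*d)^{-1}.
\]

\begin{thl}\label{bounded}
$(i)$ Every $*$-representation of $\fB$ on a Hilbert space extends to $\fA$.

$(ii)$ If $w=\sum d_j^*d_j\neq0$, then $d_jw^{-1}d_k^*\in\fB$. In particular, $\eta(d),\,d\eta(d)\in\fB$.

$(iii)$ If $b=b^*\in\fB$ is positive and invertible in $\fA$, then $b\succeq\epsilon$ for some $\epsilon>0$. If $b\in\fB$ is invertible in $\fA$, then $b^{-1}\in\fB$.

$(iv)$ For $x=x^*\in D$, the map $r\mapsto r(x)\in\fB$ on the rational functions without poles in $\hat\R$ extends to a $*$-homomorphism $C(\hat\R)\to\fA$.
\end{thl}
\begin{proof}
(i): If $b^*b+\sum d_j^*d_j=c^2$, then all $d_j$ are in $\fB$. So representations are contractive.

(ii): The matrix $E=(d_jw^{-1}d_k^*)$ and $1-E$ are hermitian idempotents. Hence $\sum_jE_{jk}^*E_{jk}=E_{kk}\preceq1$.

(iii): Choose $c>\epsilon>0$ such that $h=c-b$ satisfies $\|h\|<c':=c-\epsilon$. Then
\[
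2c'(b-\epsilon)=(c'-h)^2+(c'^2-h^2)\in\Sigma(D).
\]
For the second claim, $b^*b\succeq\epsilon$ gives $1\succeq\epsilon(b^{-1})^*b^{-1}$.

(iv): On $\R$ we have $\sup|r|^2-|r|^2=|r_1|^2$ for a rational function $r_1$. Thus $\|r(x)\|\le\sup|r|$.
\end{proof}

The next proposition expresses what happens if \eqref{weak} holds in all sectors at once.

\begin{thp}\label{resolvent}
Let $x,y\in D$ be hermitian with $yx=\kappa xy$, where $|\kappa|=1$ and $\kappa\neq\pm1$. Then $\eta(x)$ and $\eta(y)$ commute in $\fA$, and $x\eta(x)\cdot y\eta(y)=0$ in $\fA$.
\end{thp}
\begin{proof}
The projection onto the graph of $y$ is
\[
E=\begin{pmatrix}\eta(y)&y\eta(y)\\y\eta(y)&1-\eta(y)\end{pmatrix}\in M_2(\fB).
\]
Let $S=\hat\R\cup\kappa\R$. By Lemma \ref{bounded}(iv), $T_\varphi=\diag(\varphi(x),\varphi(\kappa x))$ defines a $*$-homomorphism $C(S)\to M_2(\fA)$. If $\varphi$ is rational without poles in $S$, then $\varphi(\kappa x)y=y\varphi(x)$, and therefore $(1-E)T_\varphi E=0$.

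A M\"obius transformation takes $S$ to a compact plane set of area zero. By the Hartogs--Rosenthal theorem \cite[Section II.8]{Ga}, these rational functions are dense in $C(S)$. So $(1-E)T_\varphi E=0$ for all $\varphi\in C(S)$. Taking adjoints, we see that $E$ commutes with all $T_\varphi$.

The choice $\varphi(z)=(1+|z|^2)^{-1}$ gives the first claim. For the second, take $\varphi(z)=z(1+z^2)^{-1}$ on $\R$ and $\varphi=0$ on $\kappa\R$, and compare the upper right entries.
\end{proof}

A \emph{place} of $D$ is a $*$-homomorphism $\psi:\cV\to\C$ on a $*$-subalgebra $\cV\supseteq\fB$ such that $d\notin\cV$ implies $d^{-1}\in\cV$ and $\psi(d^{-1})=0$. Elements with $\psi(d)\neq0$ are then invertible in $\cV$. We call $f=f^*$ \emph{positive at $\psi$} if there is $g\in D$ with $g^*fg\in\cV$ and $\psi(g^*fg)>0$.

Every nonzero $f=\sum d_j^*d_j$ is positive at every place. Indeed, the relation $dd'^{-1}\in\cV$ is a total preorder on $D^\times$. So $d_jd_k^{-1}\in\cV$ for some $k$ and all $j$, and we can take $g=d_k^{-1}$.

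\begin{thp}\label{places}
Let $f=f^*\in D$. Suppose that every irreducible representation of $\fA$ is one-dimensional and agrees on $\fB$ with a place at which $f$ is positive. Then $f\in\Sigma(D)$.
\end{thp}
\begin{proof}
The algebra $\fA$ is commutative. Fix one such place $\psi:\cV_\psi\to\C$ for each character. If $d$ lies in all $\cV_\psi$, then $\psi(\eta(d))\neq0$ for all $\psi$. Then $1+d^*d\in\fB$ by Lemma \ref{bounded}(iii), and so $d\in\fB$. Thus $\fB=\bigcap\cV_\psi$.

If $p=g^*fg$ and $\psi(p)>0$, replacing $g$ by $g(p+\ii)^{-1}$ turns $p$ into $p\eta(p)\in\fB$. By compactness of the spectrum of $\fA$ there is therefore a row $g=(g_1,\dots,g_m)$ such that all $p_j=g_j^*fg_j$ are in $\fB$ and every $\psi$ is positive on some $p_j$. Consider the $m\times m$ matrices
\[
E=g^*(gg^*)^{-1}g,\qquad M=g^*fg+1-E .
\]

Fix $\psi$, and let $\psi(p_1)>0$, say. Put $h=g_1^{-1}g$, so that $p_j=h_j^*p_1h_j$. We have $h_j\in\cV_\psi$, for otherwise $p_1=(h_j^{-1})^*p_jh_j^{-1}$ would be annihilated by $\psi$. Since $h_1=1$ and
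\[
M=h^*p_1h+1-h^*(hh^*)^{-1}h,
\]
the entries of $M$ are in $\cV_\psi$, and $\psi(M)$ is positive definite.

Hence $M\in M_m(\fB)$. By Lemma \ref{bounded}(iii), $M_{11}$ lies in $\Sigma(D)$ and is invertible in $\fB$. The Schur complement of $M_{11}$ is again a matrix over $\fB$ that is positive definite at every $\psi$. By induction, $M$ is congruent to a diagonal matrix with entries in $\Sigma(D)$. Therefore $(gg^*)f(gg^*)=gMg^*\in\Sigma(D)$.
\end{proof}

\section{Irreducible representations of the bounded elements}\label{irreps}

We return to the skew field $D$ of a triple.

\begin{thl}\label{onto}
For a monomial valuation $v$ we have $v\geq0$ on $\fB(D)$, and the residue map takes $\fB(D)$ onto $\fB(\bar D)$.
\end{thl}
\begin{proof}
Only the surjectivity does not follow at once from \eqref{vsum}. Let $\bar b^*\bar b+\sum\bar d_j^*\bar d_j=c^2$, and lift $\bar b,\bar d_j$ arbitrarily. The element $(1+c^2)\,b\,(1+b^*b+\sum d_j^*d_j)^{-1}$ is bounded by Lemma \ref{bounded}(ii) and has residue $\bar b$.
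\end{proof}

\begin{tht}\label{factor}
Let $(K,\Gamma,\omega)$ be a reduced admissible triple of positive dimension.

$(i)$ For each irreducible representation $\rho$ of $\fA$ there is a monomial valuation $v$ such that $\rho(b)=0$ for all $b\in\fB$ with $v(b)>0$.

$(ii)$ $D=\cR\fB$.
\end{tht}

Statement (ii) is trivial in dimension zero. We argue by induction and assume (ii) for all reduced admissible triples of smaller dimension. The proof needs five lemmas.

Fix $\rho$. The operators $\rho(\eta(x))$, $x\in G$, commute. This follows from Proposition \ref{resolvent}, and it is clear for monomials that commute up to sign. Let $\fC$ be the $C^*$-algebra they generate and $\Omega$ its spectrum. For $\chi\in\Omega$ and $\rho(b)\in\fC$ we write $\chi(b)$ for $\chi(\rho(b))$. Define $|x|_\chi\in[0,\infty]$ by
\[
\chi(\eta(x))=(1+|x|_\chi^2)^{-1}.
\]
Then $|x^{-1}|_\chi=|x|_\chi^{-1}$. If $r$ is a rational function without poles in $[0,\infty]$, then $r(x^*x)\in\fB$, its image lies in $\fC$, and $\chi(r(x^*x))=r(|x|_\chi^2)$. A number $\lambda\in\C\setminus(-\infty,0]$ will be called \emph{regular}.

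\begin{thl}\label{vchi}
For each $\chi\in\Omega$ there is a monomial valuation $v_\chi$ such that $|x|_\chi=0$ whenever $x\in G$ and $v_\chi(x)>0$. There is a finite set $L\subseteq G$ such that each $v_\chi$ is negative on some element of $L$.
\end{thl}
\begin{proof}
Let $x,y\in G$ with $|x|_\chi,|y|_\chi<\infty$. Put $p=x^*x$ and $p'=y^*y$. Then $p'p=\kappa pp'$ and $(xy)^*xy=\zeta pp'$ with $|\kappa|=|\zeta|=1$. Choose $\lambda$ such that $\lambda$ and $\lambda\kappa$ are regular. The identity
\[
(1+\lambda p)^{-1}(1+\lambda p')^{-1}\bigl(1-\eta(xy)\bigr)=\zeta\,p(1+\lambda p)^{-1}\,p'(1+\lambda\kappa p')^{-1}\,\eta(xy)
\]
shows, on applying $\chi$, that $|xy|_\chi<\infty$, and that $|xy|_\chi=0$ if and only if $|x|_\chi|y|_\chi=0$. Thus $G_\chi=\{x:0<|x|_\chi<\infty\}$ is a subgroup containing $\C^\times$. The quotient $G/G_\chi$ is a totally ordered abelian group, in which the class of $x$ is positive if and only if $|x|_\chi=0$.

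The representation $\rho$ maps the central subalgebra $K\cap\fB$ into $\R$. Put
\[
V=\{b/b':\ b,b'\in K\cap\fB,\ \rho(b')\neq0\}.
\]
An element $c\in K^\times$ lies in $V$ if and only if $|c|_\chi<\infty$. This is seen from $c=c\eta(c)/\eta(c)$ and from $b'^2=(b^2+b'^2)\eta(b/b')$. So $V$ is a valuation ring of $K$ that contains $\R$ and does not depend on $\chi$. Its value group has rational rank at most ${\rm trdeg}_\R K$. Hence $G/G_\chi$ has finite rational rank, and $K=V[\tau]$ for some $\tau\in K^\times$.

The group $G/G_\chi$ is nontrivial. If $K\neq\R$, pick $b\in(K\cap\fB)\setminus\R$; then $|b-\rho(b)|_\chi=0$. If $K=\R$, there are two elements $u,w$ of a basis of $\Gamma$ with $\omega(u,w)\neq0$, and so $\omega(u,w)\notin\pi\Z$. For $x=X^u$ and $y=X^w$, Proposition \ref{resolvent} gives $(x\eta(x))^2(y\eta(y))^2=0$ in $\fA$. So $x$ and $y$ are not both in $G_\chi$.

Divide $G/G_\chi$ by its largest proper convex subgroup and embed the quotient into $\R$. This gives a nonzero order-preserving homomorphism $v_\chi$. On $K$ it is a coarsening of the valuation of $V$. Its residue field is formally real, because all elements $(1+\sum c_j^2)^{-1}$, $c_j\in K$, lie in $K\cap\fB\subseteq V$.

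Let $L$ consist of $\tau^{\pm1}$ and the $X^{\pm u}$, where $u$ runs through a basis of $\Gamma$. If $v_\chi\geq0$ on $L$, then $v_\chi\geq0$ on $G$, which is impossible.
\end{proof}

For the next four lemmas we fix $\chi\in\Omega$ and write $v=v_\chi$. Let
\[
G_+=\{x\in G:v(x)>0\},\qquad\cR_+={\rm Lin}\,G_+=\{g\in\cR:v(g)>0\}.
\]
Let $\Phi$ be the set of finite products of elements $(1+\lambda x^*x)^{-1}$ with $x\in G_+$ and $\lambda$ regular. Each $\phi\in\Phi$ satisfies $\phi\in\fB$, $\rho(\phi)\in\fC$, $\chi(\phi)=1$ and $\phi^{-1}\in1+\cR_+$. One may think of $\phi$ as a cut-off function at $\chi$. Define
\begin{align*}
\cL&=\{d\in D:\ \phi d\in\fB\text{ for some }\phi\in\Phi\},\\
\cN&=\{d\in D:\ \phi d\in\fB\text{ and }\rho(\phi d)=0\text{ for some }\phi\in\Phi\}.
\end{align*}

\begin{thl}\label{cutoff}
For finitely many elements of $\cL$ and $\cN$ one can use the same $\phi$. Both sets are right $\fB$-modules, $\fB\subseteq\cL$, and $\cR_+\subseteq\cN\subseteq\cL$.
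\end{thl}
\begin{proof}
Let $y_1,\dots,y_m\in G_+$. We first find one $\phi$ with $\phi y_j\in\fB$ and $\rho(\phi y_j)=0$ for all $j$. Put $\phi_1=\prod_j(1+\lambda y_j^*y_j)^{-1}$. Moving $y_j$ to the left past a factor multiplies $\lambda$ in that factor by a number of modulus one. So, if $\lambda$ avoids finitely many rays,
\[
\phi_1y_j=\alpha_jn_j\beta_j,\qquad\alpha_j,\beta_j\in\Phi,\quad n_j=(1+\lambda y_j^*y_j)^{-1}y_j\in\fB .
\]
Choose $N$ such that $y_j^N\ell\in G_+$ for all $j$ and all $\ell\in L$. Put $\phi_0=\prod_{j,\ell}\eta(y_j^N\ell)\in\Phi$.

Suppose that $\chi'\in\Omega$ and $\chi'(\phi_0)\neq0$. Then all $|y_j^N\ell|_{\chi'}$ are finite, so $Nv_{\chi'}(y_j)+v_{\chi'}(\ell)\geq0$. Lemma \ref{vchi} gives $v_{\chi'}(y_j)>0$, and hence $\chi'(n_jn_j^*)=0$. Thus the element $\rho(\phi_0\alpha_jn_j)\rho(\phi_0\alpha_jn_j)^*$ of $\fC$ vanishes on $\Omega$, and $\phi=\phi_0\phi_1$ has the required property.

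Since $\phi'^{-1}\in1+\cR_+$ for $\phi'\in\Phi$, it follows that for finitely many $\phi'$ there is a $\phi\in\Phi$ with $\phi\phi'^{-1}\in\fB$ for all of them. This implies all assertions.
\end{proof}

\begin{thl}\label{interpol}
Let $y\in G$ and $N\geq2$. If $d\in\cL$ and $dy^N\in\cN$, then $dy\in\cN$.
\end{thl}
\begin{proof}
We may take $y$ hermitian. Choose one $\phi$ for $d$ and $dy^N$. For $T>0$ put $r_T(z)=z(1+\ii Tz^N)^{-1}$. Then
\[
\phi dy=\phi d\,r_T(y)+\ii T\,\phi dy^N\,r_T(y)\in\fB,
\]
and $\|\rho(\phi dy)\|\le\|\phi d\|\sup_\R|r_T|$. The right side tends to zero as $T\to\infty$.
\end{proof}

We now lift most of the residue field into $D$. Choose elements of $K$ whose residues form a transcendence basis of $\bar K$ over $\R$, and let $K_1\subseteq K$ be the field they generate over $\R$. Let $\cR_1$ be the span over $K_1(\ii)$ of the monomials $Y^u$, $u\in\Gamma_v$, and let $D_1\subseteq D$ be its skew field of fractions. The valuation $v$ is trivial on $D_1$, so we may also regard $\cR_1$ as a subring of $\bar\cR$.

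Let $\Gamma_Z$ be the radical of $\omega$ on $\Gamma_v$. Let $Z_0$ be the commutative algebra spanned over $K_1(\ii)$ by the $Y^w$, $w\in\Gamma_Z$, and let $Z$ be its field of fractions. The triple $(K_1,\Gamma_v,\omega)$ is admissible and has smaller dimension, and the algebra of its reduction is $Z\cR_1$. The induction hypothesis therefore gives
\begin{equation}\label{indhyp}
D_1\subseteq Z\cR_1\fB .
\end{equation}
For $x\in G$ let $\sigma_x(d)=xdx^{-1}$. These automorphisms commute with each other and preserve $\cR_1$, $D_1$, $Z_0$ and $Z$. We have
\[
\sigma_x(Y^w)=e^{\ii\omega(\deg x,w)}Y^w,\qquad\sigma_x(d)^*=\sigma_x^{-1}(d^*).
\]
They do not preserve $\fB$, and the following crucial lemma exploits this.

\begin{thl}\label{key}
$Z\cR_+\subseteq\cN$.
\end{thl}
\begin{proof}
Let $U\subseteq\fB$ be the group of unitary elements of $Z$. For $0\neq p\in Z_0$ we have $p^*/p\in U$. Applying this to $\sigma_y^{-1}(p)$, where $y\in G$, we get
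\begin{equation}\label{unitary}
p^*/p\in U,\qquad\sigma_y^2(p^*)/p\in\sigma_y(U).
\end{equation}
Since $\sigma_y(U)\,ry=ry\,U$ for $r\in Z_0$, Lemma \ref{cutoff} gives
\begin{equation}\label{reflect}
p^{-1}\sigma_y^2(p^*)\,r\,y\in\cN\qquad(r\in Z_0,\ y\in G_+).
\end{equation}

Let $y\in G_+$ and $P=\sigma_y^2(p^*)$, and let $x\in G$ satisfy $|v(x)|<v(y)$. Put
\[
d=p^{-1}\sigma_x^2(P)\,\sigma_x^{-2}(P)\,r\,y .
\]
By \eqref{reflect} for $yx$ and $yx^{-1}$, both $dx$ and $dx^{-1}$ are in $\cN$. Lemma \ref{interpol}, applied to $dx^{-1}$ with $N=2$, shows that $d\in\cN$.

Write $P=\sum P_w$ with $P_w\in K_1(\ii)Y^w$. The support of $P$ is that of $p$. Let $\Delta$ be the set of differences of its points. Call $x$ \emph{separating} for $p$ if the numbers $e^{2\ii\omega(\deg x,\delta)}$, $\delta\in\Delta$, are distinct. We have
\[
\sigma_x^{2j}(P)\,\sigma_x^{-2j}(P)=\sum_{\delta\in\Delta}e^{2\ii j\omega(\deg x,\delta)}\sum_{w-w'=\delta}P_wP_{w'} .
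\]
If $x$ is separating, then by Vandermonde's determinant each inner sum is a linear combination of the left sides for $0\le j<|\Delta|$. Take for $\delta$ the difference of the largest and the smallest point of the support in a total order of $\Gamma_Z$. The inner sum is then a single product $P_wP_{w'}$, which is a unit of $Z_0$. Applying the preceding paragraph to the powers $x^j$, we obtain
\begin{equation}\label{step}
p^{-1}Z_0\,y\subseteq\cN\quad\text{if there is a separating $x$ with }|\Delta|\,|v(x)|<v(y).
\end{equation}
It remains to consider three cases.

\emph{Case 1: \eqref{sep} holds and $v(G)$ is dense in $\R$.} By \eqref{step} it suffices to find separating elements of arbitrarily small value. Let $w_1,\dots,w_m$ be the nonzero differences of points of $\Delta$. By \eqref{sep}, the homomorphisms $\mu_k(x)=\omega(\deg x,w_k)$ from $G$ to the $\Q$-vector space $\R/\pi\Q$ are nonzero. For each $\epsilon>0$ the elements with $|v(x)|<\epsilon$ generate $G$. So we can choose such elements $y_k$ with $\mu_k(y_k)\neq0$.

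Each $\mu_k$ vanishes on $y_1^{n_1}\cdots y_m^{n_m}$ for at most a fraction $1/(m+1)$ of the tuples in $\{0,\dots,m\}^m$. Hence one of these products lies in none of the kernels. It is separating, and its value is at most $m^2\epsilon$ in modulus.

\emph{Case 2: \eqref{sep} holds and $v(G)$ is cyclic.} Let $y\in G_+$. Then $\Gamma_v+\Z\deg y$ has finite index in $\Gamma$. By \eqref{sep}, $\omega(\deg y,w)\notin\pi\Q$ for all nonzero $w\in\Gamma_Z$. So $y$ is separating for every $p$. By \eqref{step}, for each $c\in U$ we have $cy^N\in\cN$ for large $N$. As $c\in\cL$, Lemma \ref{interpol} gives $cy\in\cN$. This holds for all $y\in G_+$, so
\[
U\cR_+U\subseteq\cN .
\]

Fix $y\in G_+$ and put $\sigma=\sigma_y$. By \eqref{unitary} for $p$ and for $p^*$, the quotient $\sigma^2(p)/p$ lies in the group generated by $U$ and $\sigma(U)$. Since $p$ is arbitrary, so do all $\sigma^{2j}(p)/p$. Therefore
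\[
p^{-1}\sigma^{2j}(p)\,r\,y\in U\,ry\,U\subseteq\cN\qquad(j\geq0,\ r\in Z_0).
\]
By Vandermonde's determinant, a linear combination of the $\sigma^{2j}(p)$ is a single nonzero term of $p$. This is a unit of $Z_0$, so $p^{-1}Z_0y\subseteq\cN$.

\emph{Case 3: $K=\R$ and $\rank\Gamma=2$.} If $\Gamma_v=0$, then $Z=\C$ and there is nothing to prove. Otherwise there is a basis $w,w'$ of $\Gamma$ such that $z=X^w$ and $y=X^{w'}$ satisfy $v(z)=0$ and $v(y)>0$. We have $Z=\C(z)$ and $zy=\kappa yz$ with $\kappa\notin\R$.

By partial fractions it suffices to show that $cy^j\in\cN$ for $c=(z-\mu)^{-m}$, $\mu\neq0$ and $j\geq1$. Now
\[
cy^l=y^l(\kappa^lz-\mu)^{-m}\in y^l\fB\qquad\text{if }\mu\kappa^{-l}\notin\R .
\]
If this condition holds for $l=j$, we are done. If not, it holds for $l=j\pm1$. Then $cy^{j-1}\in\cL$ and $cy^{j+1}\in\cN$, and Lemma \ref{interpol} applies.
\end{proof}

\begin{thl}\label{local}
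If $b\in\fB$ and $v(b)>0$, then $b\in\cN$.
\end{thl}
\begin{proof}
For $y\in G_+$, \eqref{indhyp} and Lemma \ref{key} give
\[
D_1y=yD_1\subseteq yZ\cR_1\fB\subseteq Z\cR_+\fB\subseteq\cN .
\]
Thus $D_1\cR_+\subseteq\cN$.

Write $b=g^{-1}h$ with $g\in\cR$, $v(g)=0$ and $h\in\cR_+$. As $\bar K$ is algebraic over $K_1$, all powers of $\bar g$ lie in a free left module of finite rank over the Ore domain $\cR_1$. So there is a nontrivial relation $\sum_ja_j\bar g^j=0$ with $a_j\in\cR_1$. After cancelling a power of $\bar g$ we may assume that $a_0\neq0$. Put $k=-\sum_{j\geq1}a_jg^{j-1}$. Then $kg=a_0+g'$ with $g'\in\cR_+$, and $kh\in\cR_+$. From $kgb=kh$ we get
\[
b=a_0^{-1}kh-(a_0^{-1}g')\,b .
\]
Both terms are in $\cN$, the second because $b$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{factor}]
(i): Let $b\in\fB$ satisfy $v_\chi(b)>0$ for all $\chi\in\Omega$. By Lemma \ref{local}, the ideal $\{c\in\fC:c\rho(b)=0\}$ is annihilated by no character. Hence $\rho(b)=0$. So it suffices to show that all $v_\chi$ are positive multiples of one another.

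Suppose that $v_{\chi_1}$ and $v_{\chi_2}$ are not. Then there is $x\in G$ with $v_{\chi_1}(x)>0>v_{\chi_2}(x)$. Replacing $x$ by a power, we may assume that $v_{\chi_1}(x\ell)>0$ and $v_{\chi_2}(x^{-1}\ell)>0$ for all $\ell\in L$. Put
\[
\phi_\pm=\prod_{\ell\in L}\eta(x^{\pm1}\ell).
\]
Then $\chi_1(\phi_+)=\chi_2(\phi_-)=1$, so $\rho(\phi_\pm)\neq0$.

For any $\chi$ pick $\ell\in L$ with $v_\chi(\ell)<0$. One of $x\ell$ and $x^{-1}\ell$ has negative value, so $v_\chi(\phi_+)+v_\chi(\phi_-)>0$. By Lemma \ref{onto}, $v_\chi(\phi_+b\phi_-)>0$ for all $b\in\fB$ and all $\chi$. Hence $\rho(\phi_+)\rho(\fB)\rho(\phi_-)=0$. This contradicts the irreducibility of $\rho$.

(ii): Let $d\in D$. The set $I=\{b\in\fB:db\in\cR\fB\}$ is a right ideal of $\fB$. Given an irreducible representation $\rho$, take $v$ as in (i) and write $d=xd'$ with $x\in G$ and $v(d')>0$. Then $\eta(d')\in I$ by Lemma \ref{bounded}(ii), and $\rho(\eta(d'))=1$ by (i).

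For every proper closed right ideal $J$ of a $C^*$-algebra there are an irreducible representation $\rho$ and a vector $\varphi\neq0$ with $\rho(J)^*\varphi=0$. So $I$ is dense in $\fA$ and contains an element that is invertible in $\fA$. By Lemma \ref{bounded}(iii), $1\in I$.
\end{proof}

\begin{thc}\label{commutative}
For every admissible triple the $C^*$-algebra $\fA(D)$ is commutative, and each of its characters agrees on $\fB$ with a place. If the triple is reduced and of positive dimension, this place can be chosen as the composite of the residue map of a monomial valuation with a place of $\bar D$.
\end{thc}
\begin{proof}
We pass to the reduction and use induction on the dimension. In dimension zero, $D=\C$. Otherwise, by Theorem \ref{factor}(i) and Lemma \ref{onto}, an irreducible representation $\rho$ factors through an irreducible representation of $\fB(\bar D)$. By Lemma \ref{bounded}(i) and the induction hypothesis, the latter is the restriction of a place $\bar\psi:\bar\cV\to\C$. Then $\psi(d)=\bar\psi(\bar d)$ is a place on $\{d:v(d)\geq0,\ \bar d\in\bar\cV\}$ that agrees with $\rho$ on $\fB$.
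\end{proof}

\section{Characterizations of sums of hermitian squares}\label{character}

\begin{tht}\label{locglob}
Let $(K,\Gamma,\omega)$ be a reduced admissible triple of positive dimension, and let $0\neq f=f^*\in D$. Then $f\in\Sigma(D)$ if and only if for each monomial valuation $v$ there is a hermitian $x\in G$ with
\[
v(xfx)=0\quad\text{and}\quad\overline{xfx}\in\Sigma(\bar D).
\]
\end{tht}
\begin{proof}
The necessity follows from \eqref{vsum}. Conversely, let a character of $\fA$ be given, and let $v$, $\bar\psi$ and $\psi$ be as in Corollary \ref{commutative}. The nonzero element $\overline{xfx}$ of $\Sigma(\bar D)$ is positive at $\bar\psi$. Lifting the element $g$ in the definition of positivity, we see that $f$ is positive at $\psi$. Proposition \ref{places} now applies.
\end{proof}

To use this theorem we need a notion of positivity that passes to residues.

\begin{thd}
A hermitian element $f=\sum f_uX^u$ of $\cR$ is {\rm Gaussian nonnegative} if there is a finitely generated $\R$-subalgebra $\sA\subseteq K$, containing the $f_u$, such that
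\[
\sum_u\xi(f_u)\,e^{C(u,u)/2}\,t^u\geq0
\]
for all homomorphisms $\xi:\sA\to\R$, all covariances $C$ and all $t\in{\rm Hom}(\Gamma,\R^\times)$.
\end{thd}

We use three results of commutative real algebra \cite[Sections 2.7, 4.1 and 10.1]{BCR}.
\begin{itemize}
\item \emph{Finiteness theorem.} A closed semialgebraic set is a finite union of sets defined by finitely many non-strict polynomial inequalities.
\item \emph{Artin--Lang theorem.} If finitely many elements of a finitely generated $\R$-subalgebra $\sA$ of an ordered field are negative, then they are negative under some homomorphism $\sA\to\R$.
\item \emph{Baer--Krull theorem.} Each ordering of the residue field of a valued field lifts to an ordering in which units have the sign of their residues.
\end{itemize}

\begin{thl}\label{special}
Let $F\supseteq\R$ be a field with a valuation $v$ that is trivial on $\R$. Let $\sA\subseteq F$ be a finitely generated $\R$-algebra, and let $\gamma\in\sA^m$ have entries of nonnegative value. Let $S\subseteq\R^m$ be the closure of the set of all $\xi(\gamma)$, where $\xi:\sA\to\R$ is a homomorphism. Then there is a finitely generated $\R$-subalgebra $\sA'$ of the residue field $\bar F$, containing the entries of $\bar\gamma$, such that $\xi'(\bar\gamma)\in S$ for all homomorphisms $\xi':\sA'\to\R$.
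\end{thl}
\begin{proof}
The set $S$ is closed and semialgebraic, so $S=\bigcup_j\bigcap_k\{p_{jk}\geq0\}$ with finitely many polynomials $p_{jk}$. Suppose that every $\sA'$ admits a homomorphism $\xi_{\sA'}$ with $\xi_{\sA'}(\bar\gamma)\notin S$. On the directed set of these algebras choose an ultrafilter containing all tails. The signs of $\xi_{\sA'}(c)$ along the ultrafilter define an ordering of $\bar F$. In this ordering, for each $j$ some $p_{jk}(\bar\gamma)$ is negative.

By the Baer--Krull theorem, the same elements $p_{jk}(\gamma)$ are negative in an ordering of $F$. By the Artin--Lang theorem they are negative under some $\xi:\sA\to\R$. Then $\xi(\gamma)\notin S$, a contradiction.
\end{proof}

\begin{thp}\label{transfer}
Let $f\in\cR$ be nonzero and Gaussian nonnegative, and let $v$ be a monomial valuation. Then there is a hermitian $x\in G$ such that $v(xfx)=0$ and $\overline{xfx}$ is Gaussian nonnegative for the residue triple.
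\end{thp}
\begin{proof}
Let $F=K(\Gamma)$ be the commutative field of rational functions in the $t^u$. Give it the valuation defined by the same formulas as $v$, with $t^u$ in place of $X^u$. Its residue field is the formally real field $\bar F=\bar K(\Gamma_v)$.

Fix a covariance $C$. By the Artin--Lang theorem, $f_C\in\sA[\Gamma]$ is nonnegative in every ordering of $F$, so it is a sum of squares in $F$. Hence $v(f)=v(f_C)\in2v(G)$. Choose $x=cX^w$, $c\in K^\times$, with $v(xfx)=0$. For every covariance $C$,
\[
(xfx)_C(t)=c^2\,t^{2w}e^{2C(w,w)}f_C(t'),\qquad t'^u:=t^ue^{2C(u,w)} .
\]
So $xfx$ is Gaussian nonnegative, and we may assume that $v(f)=0$.

Apply Lemma \ref{special} to $\sA[\Gamma]$ and the tuple of terms $\gamma_u=f_ut^u$ of $f$. Every point $(s_u)$ of the resulting set $S$ satisfies
\begin{equation}\label{ineq}
\sum_us_u\,e^{C(u,u)/2}\geq0\qquad\text{for all covariances $C$ on }\Gamma\otimes\R .
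\end{equation}
The nonzero residues $\bar\gamma_u$ are the terms of $\bar f$, read in $\bar K[\Gamma_v]$. The algebra $\sA'$ of the lemma lies in $\bar\sA[\Gamma_v][h^{-1}]$, where $\bar\sA\subseteq\bar K$ is a finitely generated algebra containing the coefficients of $\bar f$, and $h\in\bar\sA[\Gamma_v]$ has a coefficient equal to $1$.

Let $\xi:\bar\sA\to\R$ be a homomorphism. For the dense set of $t\in{\rm Hom}(\Gamma_v,\R^\times)$ at which $\xi(h)$ does not vanish, the pair $(\xi,t)$ defines a homomorphism $\sA'\to\R$. So \eqref{ineq} gives the required inequality for $\bar f$ at these $t$, for all restrictions to $\Gamma_v\otimes\R$ of covariances on $\Gamma\otimes\R$.

These restrictions are dense in the set of covariances on $\Gamma_v\otimes\R$. Indeed, add a small positive definite form to a given one, and take the direct sum with a large positive definite form on a complement. The inequality now follows for all $t$ and all covariances by continuity.
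\end{proof}

\begin{tht}\label{main}
For a real alternating form $\omega$ on $\Z^n$ the following are equivalent.

$(i)$ Condition {\rm(H)} holds.

$(ii)$ Every hermitian $f\in\cT_\omega$ with $f_C(t)\geq0$ for all covariances $C$ and all $t\in(\R^\times)^n$ belongs to $\Sigma(D_\omega)$.

$(iii)$ For every hermitian $f\in\cA_\omega$ that is nonnegative in all well-behaved representations there is a nonzero $s\in\cA_\omega$ with $s^*fs\in\Sigma(\cA_\omega)$.
\end{tht}
\begin{proof}
(i)$\Rightarrow$(ii): We show by induction on the dimension that, for any admissible triple, each Gaussian nonnegative $f\in\cR$ lies in $\Sigma(D)$. The element $f$ remains Gaussian nonnegative for the reduction. To see this, replace $\sA$ by $\sA[\Gamma_0]$ and pull covariances back along $\Gamma\to\Gamma'$. So we may assume that the triple is reduced and $f\neq0$.

In dimension zero, $f$ is a positive number. Otherwise Proposition \ref{transfer} and the induction hypothesis verify the condition of Theorem \ref{locglob}.

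(ii)$\Rightarrow$(iii): By Lemma \ref{gauss}, $f=\sum d_j^*d_j$ with $d_j\in D_\omega$. Write $d_j=g_js^{-1}$ with a common denominator $s\in\cA_\omega$.

(iii)$\Rightarrow$(i): Let $u,w$ belong to a basis, with $\omega(u,w)\in\pi\Z\setminus\{0\}$. Then $a=X^u$ and $b=X^w$ commute or anticommute. Put
\[
f=(a-a^{-1})^2+(b-b^{-1})^2-1 .
\]
For a unit vector $\varphi$ in a well-behaved representation, the inequality $|\sinh z|\geq|z|$ on $\R$ and the uncertainty relation give
\[
\langle\Pi(f)\varphi,\varphi\rangle\geq4\|H(u)\varphi\|^2+4\|H(w)\varphi\|^2-1\geq4|\omega(u,w)|-1>0 .
\]
The element $xfx$ lies in $\cA_\omega$ for a suitable hermitian monomial $x$. So (iii) would imply that $f\in\Sigma(D_\omega)$.

Let $\cT'$ be the quantum torus generated by $a^{\pm1},b^{\pm1}$. If $n>2$, take residues for a monomial valuation with $\Gamma_v=\Z u+\Z w$. In any case we obtain $s^*fs\in\Sigma(\cT')$ for some nonzero $s\in\cT'$.

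Choose self-adjoint unitary matrices $J_1,J_2$ that commute or anticommute as $a,b$ do. For real $t$ near $(1,1)$, the representation $a\mapsto t_1J_1$, $b\mapsto t_2J_2$ sends $f$ to a negative scalar, so it annihilates $s$. Since $t$ ranges over an open set, $s=0$. This is a contradiction.
\end{proof}

\begin{thc}\label{cors}
Assume {\rm(H)}.

$(i)$ If a Laurent polynomial $\sum f_ut^u$ is nonnegative on $(\R^\times)^n$, then its Weyl quantization $\sum f_uX^u$ lies in $\Sigma(D_\omega)$.

$(ii)$ If $f=f^*\in\cT_\omega$ is nonnegative in the well-behaved representations with $\varepsilon=(1,\dots,1)$, then $f$ is a finite sum of elements $d^*X^wd$ with $d\in D_\omega$ and $w\in\{0,1\}^n$.
\end{thc}
\begin{proof}
(i): The number $f_C(t)$ is the mean of $\sum f_ut^ue^{\zeta(u)}$ over a centred Gaussian linear form $\zeta$ with covariance $C$.

(ii): Condition (H) also holds on the lattice $\frac12\Z^n$. By the proof of Lemma \ref{gauss}, $f$ is Gaussian nonnegative for this lattice, since $t^u>0$ for $t\in{\rm Hom}(\frac12\Z^n,\R^\times)$ and $u\in\Z^n$. So $f$ is a sum of hermitian squares in the skew field $\bigoplus_{w\in\{0,1\}^n}X^{w/2}D_\omega$. The component in $D_\omega$ of the hermitian square of $\sum X^{w/2}d_w$ is $\sum d_w^*X^wd_w$.
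\end{proof}

{\bf Remarks.} 1. Suppose that numbers $q_{jk}=\overline{q_{kj}}$ of modulus one, with $q_{jj}=1$, generate a torsion-free group. Lifting this free abelian group to $\R$ gives a nonresonant $\omega$ with $q_{jk}=e^{\ii\omega_{jk}}$. So Artin's theorem holds for every such real quantum space with this choice of $\omega$.

2. Let $\omega_{jk}=\theta\notin\pi\Z$ for all $j<k$. Then (H) holds if $n=2$ or $\theta\notin\pi\Q$. By Lemma \ref{arith} it fails in all other cases with $n\geq3$. This proves the statement on the standard relations in the introduction.

\section{Newton polytopes and the real quantum plane}\label{newton}

The Newton polytope of $f=\sum f_uX^u$ is the convex hull of the exponents with $f_u\neq0$. For a face $F$ of it we put $f_F(t)=\sum_{u\in F}f_ut^u$. The polytope itself counts as a face.

\begin{tht}\label{edges}
Suppose that $\omega(u,w)\notin\pi\Z$ whenever $u,w$ are distinct elements of a basis of $\Z^n$. Then a nonzero hermitian $f\in\cT_\omega$ lies in $\Sigma(D_\omega)$ if and only if $f_F\geq0$ on $(\R^\times)^n$ for all vertices and edges $F$ of its Newton polytope.
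\end{tht}

The hypothesis holds for almost all $\omega$. For $n=2$ it just says that $q\neq\pm1$.

\begin{proof}
We use induction on $n$. For $n\le1$ both conditions say that $f$ is a nonnegative Laurent polynomial in at most one variable. Let $n\geq2$. The triple $(\R,\Z^n,\omega)$ is then reduced and admissible. Its monomial valuations are the nonzero homomorphisms $v:\Z^n\to\R$, and $\Gamma_v=\ker v$ inherits the hypothesis. Let $F_v$ be the face on which $v$ is minimal. If $v(2w)=v(f)$, the residue of $X^{-w}fX^{-w}$ is
\begin{equation}\label{face}
\sum_{u\in F_v}f_uX^{u-2w}.
\end{equation}

Assume the condition on vertices and edges. Then all vertices lie in $2\Z^n$, so we can take for $2w$ a vertex of $F_v$. The element \eqref{face} satisfies the same condition on $\Gamma_v$. By the induction hypothesis and Theorem \ref{locglob}, $f\in\Sigma(D_\omega)$.

Conversely, let $f\in\Sigma(D_\omega)$ and let $F$ be a vertex or an edge. A generic $v$ with $F_v=F$ is nonzero and has $\rank\Gamma_v\le1$. By Theorem \ref{locglob} there is a $w$ for which \eqref{face} is a nonnegative Laurent polynomial in at most one variable. So $t^{-2w}f_F(t)\geq0$.
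\end{proof}

We finally state the result in the setting of \cite{OS}. There $Q=x$ and $P=\ii\frac d{dx}$ act on $L^2(\R)$, and $\cD_0$ is the span of the functions $e^{-\epsilon x^2+\gamma x}$ with $\epsilon>0$, $\gamma\in\C$.

\begin{thc}\label{plane}
Let $\alpha,\beta\in\R$ and $q=e^{-\ii\alpha\beta}\neq\pm1$. Let $f$ be a nonzero hermitian element of the real quantum plane $ab=qba$. Then $(i)\Rightarrow(ii)\Leftrightarrow(iii)$, where:

$(i)$ $f(A,B)\geq0$ on $\cD_0$ for the four pairs $A=\pm e^{\alpha Q}$, $B=\pm e^{\beta P}$.

$(ii)$ $s^*fs$ is a sum of hermitian squares of polynomials for some polynomial $s\neq0$.

$(iii)$ $f_F\geq0$ on $(\R^\times)^2$ for all vertices and edges $F$ of the Newton polygon.
\end{thc}
\begin{proof}
Here $\omega_{12}=-\alpha\beta$. By Theorems \ref{main} and \ref{edges} we only have to show that (i) implies $f_C(t)\geq0$.

Let $0<\epsilon_0<{\rm Re}\,\epsilon$. The function $e^{-\epsilon x^2+\gamma x}$ is an integral over $y\in\R$ of the functions $e^{-\epsilon_0x^2+(\gamma+\ii y)x}$ against a density of Gaussian decay. This integral converges in all seminorms $\|A^jB^k\cdot\|$. So (i) extends to all Gaussians with ${\rm Re}\,\epsilon>0$. Their expectation values are the numbers $f_{C_0}(t)$, where $C_0$ runs through the covariances of determinant $\omega_{12}^2/4$.

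Every covariance $C$ is a multiple $cC_0$ with $c\geq1$. As in Corollary \ref{cors}(i), $f_C(t)$ is then a mean of values of $f_{C_0}$.
\end{proof}

{\bf Remarks.} 1. Denominators are necessary for every $q\neq\pm1$. Consider
\[
f=X^{(2,0)}+X^{(0,2)}+X^{(-2,-2)}-c,\qquad c\in\R .
\]
Jensen's inequality gives $\langle e^{2H(u)}\varphi,\varphi\rangle\geq e^{2\langle H(u)\varphi,\varphi\rangle}$ for unit vectors $\varphi$. By the inequality of arithmetic and geometric means, $f$ is nonnegative in all well-behaved representations if $c\le3$. Suppose that $f=\sum g_j^*g_j$ in $\cT_\omega$. By \eqref{vsum}, the $g_j$ involve only the exponents $(1,0)$, $(0,1)$, $(-1,-1)$ and $(0,0)$. The constant term then gives $c\le0$.

2. By Theorem \ref{edges} the same element lies in $\Sigma(D_\omega)$ for \emph{every} $c$. So the converse of Artin's theorem fails: the identity \eqref{artin} only gives positivity on the range of $s$. For the Weyl algebra this phenomenon is noted in \cite[Section 4.1]{S3}, where additional conditions on $s$ are proposed to restore the converse. We do not claim that our denominators satisfy such conditions, and the proof gives no bound for the degree of $s$.

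\end{document}
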